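\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{fact}{Fact}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\LP}{\mathit{LP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{Perpetual maintenance with asymmetric travel times:
an $O((\log\log n)^3)$-approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Perpetual maintenance with asymmetric travel times}
\institute{}
\maketitle

\begin{abstract}
In the continuous {\sl Bamboo Garden Trimming} problem (BGT), a robot travels forever among $n$ bamboos with growth rates $h_1\ge\dots\ge h_n$ and cuts each bamboo it reaches. The aim is to minimize the greatest height that ever occurs. G\k asieniec et al.\ gave algorithms with ratios $O(\log n)$ and $O(\log\lceil h_1/h_n\rceil)$ for symmetric travel times, and asked whether $o(\log n)$ is achievable.

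We show that the ratio can be made exponentially smaller, and that symmetry is not needed for this. For arbitrary directed travel times satisfying the triangle inequality, we give a deterministic polynomial-time algorithm with ratio $O((\log\log n)^3)$. The same bound holds with $h_1/h_n$ in place of $n$. Already for equal growth rates this problem is the asymmetric traveling salesman problem.

The algorithm rounds a cut relaxation. Its main step divides a fractional solution between the faster and the slower bamboos at almost no extra cost, and replaces the part they share by a structure that can be scheduled periodically.

\medskip\noindent
{\bf Key Words:} Bamboo Garden Trimming, Perpetual scheduling, Patrolling, Weighted latency, Asymmetric TSP, Approximation algorithms
\end{abstract}

\section{Introduction}

We study how one robot should attend, indefinitely, a set of machines which stand in different places and differ in urgency. G\k asieniec, Jurdzi\'nski, Klasing, Levcopoulos, Lingas, Min and Radzik~\cite{BGT} model this task as {\em continuous Bamboo Garden Trimming}. Bamboos grow at points $V=\{v_1,\dots,v_n\}$, $n\ge2$, with rates $h_1\ge\dots\ge h_n>0$, starting from height zero. The robot begins at $v_1$, needs time $t(u,v)>0$ to move from $u$ to $v\ne u$, and cuts a bamboo to height zero on arrival. A {\em schedule} is an infinite sequence of points to visit, and its {\em height} is the supremum of the heights of all bamboos over time. We write $\OPT$ for the infimum of the heights of schedules. In robotics the problem is known as the min-max weighted latency walk problem~\cite{AFS}.

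We assume the triangle inequality, but we do {\em not} assume that $t(u,v)=t(v,u)$. The model thus covers one-way streets, slopes and currents, and also a single server whose set-up time depends on the order of two consecutive jobs. With equal growth rates it is the asymmetric traveling salesman problem (ATSP).

The difficulty is that bamboos of different rates must share trips. One can round the rates to powers of two and give each of the $O(\log n)$ resulting classes its own tour. But an optimal robot may cut bamboos of all classes along the same stretch of its route, and separate tours then lose a factor equal to the number of classes. Asymmetry makes sharing harder, since a robot that leaves its route for a nearby bamboo may have no short way back.

\subsection*{Context and earlier research}

When all travel times are equal we get {\em discrete} BGT, the optimization form of Pinwheel scheduling. Its main questions have recently been answered. Kawamura~\cite{Kaw} proved the $5/6$ density conjecture. Kleinberg and Mishra~\cite{KM} proved NP-hardness and gave an approximation scheme for a relaxed form of Pinwheel, and Fotakis et al.~\cite{Fot} proved PSPACE-completeness.

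For continuous BGT with symmetric travel times, the ratios $O(\log n)$ and $O(\log\lceil h_1/h_n\rceil)$ were obtained by Alamdari, Fata and Smith~\cite{AFS} and in~\cite{BGT}. The latter paper shows that its own lower bounds can be a factor $\Theta(\log n)$ below the optimum, and asks for ratio $o(\log n)$. We know of no published improvement for general metrics. Constant ratios are known in special spaces, such as stars~\cite{HvS}. Afshani et al.~\cite{Afs} obtain ratio $O(k^2\log\lceil h_1/h_n\rceil)$ for $k$ robots. Bosman et al.~\cite{Bos} study the closely related replenishment problem with fixed turnover times, for which they obtain logarithmic ratios in general metrics and constant ratios on trees. Bosman and Olver~\cite{BO} give a doubly logarithmic ratio for inventory routing, where the metric is symmetric and the objective is total cost.

The first constant-factor algorithm for ATSP is due to Svensson, Tarnawski and V\'egh~\cite{STV}, building on Svensson~\cite{Sve}. Improvements appear in~\cite{TV,Vyg}, and Christalla and Traub~\cite{CT} extend the result to several depots. Using such an algorithm within each class of rates gives ratio $O(\log n)$ for asymmetric BGT. We know of no better earlier bound.

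\subsection*{Outline of the paper and contributions}

Our main result, Theorem~\ref{th:main}, is a deterministic polynomial-time algorithm for continuous BGT with asymmetric travel times, with approximation ratio
\[
O\bigl((\log\log(\rho+4))^3\bigr),\qquad \rho=\min\{n,\,h_1/h_n\}.
\]
It outputs an explicit cyclic schedule with a period of $O(n^2)$ cuts. The same ratio follows for min-max replenishment in asymmetric metrics (Corollary~\ref{cor:rftt}).

In Section~\ref{sec:lb} we sort the bamboos into $L=O(\log\rho)$ levels and introduce a linear programming lower bound. In Section~\ref{sec:sweeps} we reduce scheduling to the construction of {\em sweeps}. A sweep is a closed movement of divisible mass which starts at fast bamboos and, on its way, concentrates enough mass at slower ones. Any number of levels can use the same sweep.

Section~\ref{sec:algo} contains the new rounding argument. We halve the range of levels recursively. Each halving increases the cost of the fractional solution only by a factor $1+O(1/\log L)$, because the flow that the slower half gives up is returned to it as a sweep. In the end each level depends on only $O(\log L)$ sweeps, and each of its bamboos needs just one of them.

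Within a single level we need multi-depot tours whose cost is bounded in terms of a fractional solution. Section~\ref{sec:depots} proves this bound with the known methods of~\cite{Sve,STV,TV}.

\section{Lower bounds}\label{sec:lb}

Scale the rates so that $h_1=1$, and write $h_v$ for the rate at $v$. Let $L=1+\lfloor\log_2\rho\rfloor$. Define the {\em level} of a point by
\[
\ell(v_1)=0,\qquad \ell(v)=\min\{L,\,1+\lfloor\log_2(1/h_v)\rfloor\}\quad(v\ne v_1).
\]
Then $2^L\le 2n$ and
\begin{equation}\label{eq:levels}
h_v/2\;\le\;2^{-\ell(v)}\;\le\;\max\{h_v,1/n\}.
\end{equation}
The level $\ell(S)$ of a nonempty set $S$ is the smallest level of its points. Let $D=\max_{u,v}t(u,v)$, and put $t(v,v)=0$.

Flows are nonnegative vectors on the arcs of the complete digraph on $V$, and $t(z)=\sum_e t(e)z_e$. We write $\delta^+(S)$ and $\delta^-(S)$ for the arcs leaving and entering $S$, and $\delta(S)$ for their union. The flow $z[S]$ is the restriction of $z$ to arcs with both ends in $S$. For a vector $p$ on $V$, $p(S)=\sum_{v\in S}p(v)$. Finally, $a_+=\max\{a,0\}$.

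For $I\subseteq\{1,\dots,L\}$ and $p\in\mathbb{R}_+^V$, let
\[
f_{I,p}(S)=\bigl(2^{-\ell(S)}-p(S)\bigr)_+\ \text{ if }S\neq\emptyset\text{ and }\ell(S)\in I,
\qquad f_{I,p}(S)=0\ \text{ otherwise.}
\]
A circulation $z$ is {\em $(I,p)$-feasible} if $z(\delta^+(S))\ge f_{I,p}(S)$ for all $S$. The vector $p$ will record service supplied by sweeps. Let $\LP$ be the minimum of $t(x)$ over all $(\{1,\dots,L\},0)$-feasible circulations $x$.

\begin{lemma}\label{lem:lb}
$D\le 2\,\OPT$ and $\LP\le 4\,\OPT$.
\end{lemma}
\begin{proof}
Take a schedule of finite height $M$ and cut it at the visits to $v_1$ into excursions. Each excursion lasts at most $M$, and each point lies on one of them. Hence $t(v_1,v)+t(v,v_1)\le M$ for all $v$, and $D\le2M$.

Every time interval of length $3M/h_v$ contains a whole excursion that visits $v$. Let $\tau$ be the end of an excursion, and let $x_e$ be $3M/\tau$ times the number of traversals of $e$ up to time $\tau$. Then $x$ is a circulation of cost $3M$, and $x(\delta^+(S))\ge h_v-3M/\tau$ whenever $v\in S$ and $v_1\notin S$. Add each round trip $v_1\to v\to v_1$ with weight $1/n+3M/\tau$. By~\eqref{eq:levels} the result is feasible, and its cost is at most $4M+3M^2n/\tau$. Let $\tau\to\infty$. \qed
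\end{proof}

We shall also minimize $t(x)$ over $(I,p)$-feasible circulations subject to capacities $x\le\bar z$. Write $f=f_{I,p}$, and write the cut constraints as $x(\delta(S))\ge2f(S)$ for $S\subseteq V\setminus\{v_1\}$. The dual program maximizes
\begin{equation}\label{eq:dualobj}
2\sum_S f(S)y_S-\sum_e\bar z_e\beta_e
\end{equation}
over $y,\beta\ge0$ and $\varphi\in\mathbb{R}^V$, subject to
\begin{equation}\label{eq:dual}
\varphi(v)-\varphi(u)+\sum_{S:\,e\in\delta(S)}y_S\;\le\;t(e)+\beta_e\qquad\text{for all arcs }e=(u,v).
\end{equation}
If there are no capacities, then $\beta=0$.

\begin{fact}\label{fact:dual}
If the primal program is feasible, then optimal primal and dual solutions can be found in polynomial time such that $\cL=\{S:y_S>0\}$ is laminar and $f(S)>0$ for all $S\in\cL$. This holds for any level function with $\ell(v_1)=0$.
\end{fact}
\begin{proof}
The cut constraints can be separated by minimum cuts. The ellipsoid method therefore gives optimal solutions in which $y$ has support of polynomial size. Suppose that all $S,S'\subseteq V\setminus\{v_1\}$ satisfy
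\[
f(S)+f(S')\le\max\{f(S\cap S')+f(S\cup S'),\ f(S\setminus S')+f(S'\setminus S)\}.
\]
Then, by Hirai's uncrossing theorem~\cite[Theorem~2]{Hir}, the support of $y$ can be made laminar in polynomial time without decreasing $\sum f(S)y_S$ or increasing any left-hand side of~\eqref{eq:dual}. Sets with $f(S)=0$ can then be dropped.

It remains to check the inequality. If $f(S')=0$, then one of $S\cap S'$ and $S\setminus S'$ has value at least $f(S)$; the case $f(S)=0$ is symmetric. Otherwise choose points $a\in S$ and $b\in S'$ of smallest level. If $a\notin S'$ and $b\notin S$, then the two differences retain the levels of $S$ and $S'$ and have no larger $p$-values. If, say, $b\in S$, then $\ell(S\cap S')=\ell(S')$ and $\ell(S\cup S')=\ell(S)$, and we use that $p$ is additive. \qed
\end{proof}

\section{Reducing continuous BGT to sweeps}\label{sec:sweeps}

A {\em load} is a vector $\mu\in\mathbb{R}_+^V$, and its {\em mass} is $\mu(V)$. The load with unit mass at $v$ is $\one_v$. A {\em sweep} is a sequence of loads $\mu_0,\mu_1,\dots,\mu_q=\mu_0$ of equal mass, called its {\em snapshots}. Its cost is the sum, over all $i$, of the minimum cost of transporting $\mu_{i-1}$ to $\mu_i$ with respect to $t$.

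A sweep is {\em based above level $j$} if $\mu_0$ is supported on points of level less than $j$. It {\em serves} $v$ if it is based above level $\ell(v)$ and some snapshot has $\mu_i(v)\ge2^{-\ell(v)}$. A {\em plan} is a family of sweeps which together serve every $v\ne v_1$. Its cost is the sum of their costs.

We turn a plan into $2^L$ closed walks from $v_1$, called {\em rounds}. A {\em $j$-block} is one of the $2^{L-j}$ groups of $2^j$ consecutive rounds into which the sequence of rounds divides. Schedules with this dyadic form are the binary walks of~\cite{AFS}.

\begin{theorem}\label{th:round}
From a plan of cost $\Gamma$ one can compute in polynomial time $2^L$ rounds, each of length at most $\Gamma+6D$, such that every point $v$ is visited in every $\ell(v)$-block. Repeating these rounds gives a schedule of height at most $4(\Gamma+6D)$.
\end{theorem}

In the proof we use directed multigraphs whose nodes are labeled by points of $V$. A node has the level of its label, and an arc costs the travel time between its labels. Eulerian means that in-degree equals out-degree at each node; connectivity is not required. The following lemma is the classical splitting along closed trails, with a correction that balances the cost.

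\begin{lemma}\label{lem:halve}
Let $X$ be an Eulerian labeled multigraph, and let $o$ be a new node with label $v_1$. In polynomial time one can partition the arcs of $X$ into two parts, and add arcs incident with $o$ to each part, so that both resulting multigraphs are Eulerian, have cost at most $t(X)/2+3D$, and give every node of in-degree $k$ in $X$ in-degree at least $\lfloor k/2\rfloor$.
\end{lemma}
\begin{proof}
At each node, pair up the entering arcs and pair up the leaving arcs. If the in-degree is odd, pair the remaining entering arc with the remaining leaving arc. The pairs link the arcs into closed trails of the underlying undirected graph. Traverse each trail, coloring an arc red if it is traversed forwards and blue otherwise.

Call a pair {\em good} if it consists of two entering or two leaving arcs of different colors, or of an entering and a leaving arc of the same color. At this point all pairs are good, so both color classes are Eulerian and have the required degrees.

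Now switch the colors one arc at a time, following the trails one after another. At any moment at most two pairs are not good. The difference between the red and the blue cost moves to its negative in steps of at most $2D$. Stop when its absolute value is at most $D$.

For each pair that is not good, add to each color class one arc between $o$ and the node of the pair. If the pair consists of two entering arcs, the class containing both gets a leaving arc and the other class gets an entering arc. Two leaving arcs are treated symmetrically. If the pair consists of an entering and a leaving arc, each class gets the arc it lacks. This restores the degree bounds and the balance at all nodes other than $o$, and so $o$ is balanced too. Each class receives at most two new arcs. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:round}]
For each sweep form a layered digraph. It has a node $(u,i)$ with label $u$ for each $u$ in the support of $\mu_i$, and all arcs from layer $i$ to layer $i+1$, with indices modulo $q$. The transports form a circulation of total cost $\Gamma$ on the disjoint union of these digraphs.

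For $v\ne v_1$, fix a node $v^*=(v,i)$ witnessing that $v$ is served. Its throughput is at least $2^{-\ell(v)}$. Every cycle through $v^*$ meets layer $0$, so it contains a node of level less than $\ell(v)$.

By the integrality of minimum-cost circulations, we can find an Eulerian multigraph of cost at most $2^L\Gamma$ in which each $v^*$ has in-degree at least $2^{L-\ell(v)}$. Keeping at most $n2^L$ of its cycles makes its size polynomial.

For $j=L,L-1,\dots,0$ we assign to every $j$-block an Eulerian multigraph $X$ such that:
\begin{enumerate}
\item[(i)] $t(X)\le2^j\Gamma+6D$;
\item[(ii)] if $1\le\ell(v)\le j$, then $v^*$ has in-degree at least $2^{j-\ell(v)}$, and every cycle through $v^*$ contains a node of level less than $\ell(v)$;
\item[(iii)] every cycle contains a node of level at most $j$.
\end{enumerate}
The multigraph above does this for $j=L$. Let $X$ belong to a $j$-block with $j\ge1$.

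Suppose that some cycle has only nodes of level at least $j$. By~(iii) it has a node whose label $a$ has level exactly $j$. By~(ii) it contains no $v^*$ with $\ell(v)\le j$. Delete the arcs of this cycle. Then subdivide an arc entering $a^*$ by new nodes that carry the labels of the cycle in order, starting with $a$.

This operation preserves the cost, the properties (i)--(iii), and the set of labels of non-isolated nodes. Every cycle through a new node passes through $a^*$, and hence through a node of level less than $j$. So the operation reduces the number of arcs that lie on offending cycles, and we can repeat it until none is left.

Now apply Lemma~\ref{lem:halve} and assign the two resulting multigraphs to the two halves of the block. Any cycle that is not a cycle of $X$ passes through $o$, which has level $0$. Thus (i)--(iii) hold for $j-1$.

For $j=0$, every cycle contains a node labeled $v_1$. A decomposition into cycles therefore gives one closed walk from $v_1$, of length at most $\Gamma+6D$. A point $v\neq v_1$ occurs in the multigraph of each $\ell(v)$-block by~(ii), and a label that occurs in a block survives in one of its halves. Hence $v$ is visited in that block.

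Finally, $v$ waits for at most $2\cdot2^{\ell(v)}$ rounds, and $h_v\le2\cdot2^{-\ell(v)}$ by~\eqref{eq:levels}. This gives the bound on the height. \qed
\end{proof}

\section{An $O((\log\log n)^3)$-approximation algorithm}\label{sec:algo}

\subsection{Splitting the range of levels}

The next definition expresses what slower bamboos can obtain from a sweep. The function $\pi$ should be read as the time at which the sweep passes a point.

\begin{definition}
Let $\sigma$ be a sweep, $z$ a circulation and $\eta>0$. A pair $(\pi,p)$ with $\pi\in\mathbb{R}^V$ and $p\in\mathbb{R}_+^V$ is an {\em $\eta$-trace of $\sigma$ on $z$} if for every real $\theta$ the sweep has a snapshot $\mu_\theta$ such that
\begin{align}
\mu_\theta(u)&\ge\eta\sum_{v:\ \pi(u)\le\theta<\pi(v)}z_{(u,v)}&&\text{for all }u,\label{eq:tr1}\\
\mu_\theta(u)&\ge p(u)&&\text{for all }u\text{ with }\pi(u)=\theta.\label{eq:tr2}
\end{align}
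\end{definition}

\begin{lemma}\label{lem:split}
Let $z$ be $(I,p)$-feasible and let $\eps>0$. For an integer $m\ge1$, let $I^+=\{j\in I:j\le m\}$ and $I^-=I\setminus I^+$. In polynomial time one can compute circulations $z^+,z^-\le(1+2\eps)z$, a sweep $\sigma$, and two $\eps$-traces $(\pi_0,p_0)$, $(\pi_1,p_1)$ of $\sigma$ on $z$, such that:
\begin{enumerate}
\item[(a)] $t(z^+)+t(z^-)\le(1+2\eps)\,t(z)$;
\item[(b)] $z^+$ is $(I^+,p)$-feasible and $z^-$ is $(I^-,p+p_0+p_1)$-feasible;
\item[(c)] $\sigma$ is based above level $m+1$ and costs at most $(1+2\eps)\,t(z)$.
\end{enumerate}
\end{lemma}

We shall not obtain $z^-$ by subtracting $z^+$. Instead we subtract a circulation that is at least as expensive as $z^+$ and has the form of a sweep. It consists of a flow going out from the faster bamboos and a flow coming back. A related separation into two directions underlies the witness flows of~\cite{STV,TV}.

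\begin{proof}
Put $\bar z=(1+2\eps)z$, $f=f_{I^+,p}$ and $A=\{v:\ell(v)\le m\}$. Let $z^+$ be a cheapest $(I^+,p)$-feasible circulation with $z^+\le\bar z$. Let $(y,\beta,\varphi)$ and $\cL$ be given by Fact~\ref{fact:dual}, and put $Y=\sum_S f(S)y_S$.

Subdivide every arc $e=(u,v)$ by a midpoint $m_e$ into the {\em halves} $e'=(u,m_e)$ and $e''=(m_e,v)$, and let $z$ take the value $z_e$ on both. Define the depth of points and midpoints by
\[
\lambda(v)=\sum_{S\ni v}y_S,\qquad \lambda(m_e)=\sum_{S\supseteq\{u,v\}}y_S .
\]
For a flow $F$ on the halves, let $\partial F(a)$ be the outflow minus the inflow at $a$, and let
\[
g(F)=\sum_a\lambda(a)\,\partial F(a)=\sum_{(a,b)}F_{(a,b)}\bigl(\lambda(a)-\lambda(b)\bigr).
\]

\smallskip\noindent{\em Step 1: the outward flow.}
Let $F_0$ maximize $g$ subject to $0\le F_0\le z$ and $\partial F_0(a)\le0$ for all $a\notin A$. We claim that $g(F_0)\ge Y$.

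By linear programming duality, $g(F_0)$ is the minimum of
\begin{equation}\label{eq:coarea}
\sum_{(a,b)}z_{(a,b)}\bigl(\psi(a)-\psi(b)\bigr)_+=\int_{-\infty}^{\infty}z\bigl(\delta^+(\{\psi>s\})\bigr)\,ds
\end{equation}
over all functions $\psi\le\lambda$ that agree with $\lambda$ on $A$. Fix such a $\psi$. For $s\ge0$, let $\cL_s$ consist of the sets $S\in\cL$ with
\[
\sum_{S'\supsetneq S}y_{S'}\;\le\;s\;<\;\sum_{S'\supseteq S}y_{S'}.
\]
These sets are disjoint. The set $\{\lambda>s\}$ consists of their points and of the midpoints of arcs that have both ends in the same member of $\cL_s$.

For $S\in\cL_s$, let $W=S\cap\{\psi>s\}$. Since $f(S)>0$, we have $\ell(S)\in I^+$. As $W$ contains $S\cap A$, it follows that $\ell(W)=\ell(S)$. Hence the arcs of the original digraph that leave $W$ carry total $z$-value at least $f(W)\ge f(S)$.

Each such arc has a half that leaves $\{\psi>s\}$. Indeed, if its head lies in $S$, then the head is outside $\{\psi>s\}$, and otherwise its midpoint is outside $\{\lambda>s\}$. Different sets $S$ give different arcs. So the integrand in~\eqref{eq:coarea} is at least $\sum_{S\in\cL_s}f(S)$. Every $S\in\cL$ belongs to $\cL_s$ for an interval of values $s$ of length $y_S$, and the claim follows.

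Let $F_1=z-F_0$. Since $z$ is a circulation, $\partial F_1=-\partial F_0$.

\smallskip\noindent{\em Step 2: rerouting.}
For $i=0,1$, let $F_i'$ minimize
\[
\sum_{(a,b)}\bigl(F'_{(a,b)}-\eps z_{(a,b)}\bigr)_+
\quad\text{subject to}\quad 0\le F'\le F_i+\eps z,\quad \partial F'=\partial F_i .
\]
This is a minimum-cost flow problem, and $F_i$ is feasible for it. Let $\pi_i$ be an optimal node potential. Then on each half $(a,b)$ the value $F'_i(a,b)$ minimizes
\[
(\xi-\eps z_{(a,b)})_+-(\pi_i(b)-\pi_i(a))\,\xi
\]
over the permitted interval of values $\xi$. Consequently
\begin{equation}\label{eq:pot}
\begin{aligned}
F_i'(a,b)&\ge\eps z_{(a,b)}&&\text{if }\pi_i(a)<\pi_i(b),\\
F_i'(a,b)&\le\eps z_{(a,b)}&&\text{if }\pi_i(a)=\pi_i(b),\\
F_i'(a,b)&=0&&\text{if }\pi_i(a)>\pi_i(b).
\end{aligned}
\end{equation}

\smallskip\noindent{\em Step 3: the cost of the two parts.}
The sum $x=F_0'+F_1'$ is a circulation with $x\le\bar z$. It has a common value $x_e$ on $e'$ and $e''$, so we may view it on the original arcs. The value $g(F)$ depends only on $\partial F$, and therefore
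\[
\sum_e x_e\sum_{S:\,e\in\delta(S)}y_S=\sum_{(a,b)}x_{(a,b)}\,|\lambda(a)-\lambda(b)|\;\ge\;g(F_0')-g(F_1')=2g(F_0)\;\ge\;2Y.
\]
Multiply~\eqref{eq:dual} by $x_e$ and sum over all arcs. The terms with $\varphi$ cancel, and by~\eqref{eq:dualobj} we get
\[
t(x)\;\ge\;2Y-\sum_e\beta_e\bar z_e\;=\;t(z^+).
\]
So $z^-=\bar z-x$ satisfies~(a).

Define $p_i(u)=\sum_{e\in\delta^+(u)}(F_i'(e')-\eps z_e)_+$. Since
\[
z^-_e=z_e-\bigl(F_0'(e')-\eps z_e\bigr)-\bigl(F_1'(e')-\eps z_e\bigr),
\]
every set $S$ satisfies $z^-(\delta^+(S))\ge z(\delta^+(S))-p_0(S)-p_1(S)$. This gives~(b).

\smallskip\noindent{\em Step 4: the sweep.}
Decompose $F_i'$ into weighted cycles and weighted paths, where the paths lead from nodes with $\partial F_i>0$ to nodes with $\partial F_i<0$. By~\eqref{eq:pot}, $\pi_i$ is nondecreasing along each path and constant on each cycle.

For a real $\theta$, place the weight of every path on its last node with $\pi_i\le\theta$, or on its first node if there is no such node. Then identify each midpoint with the tail of its arc. This defines a load $\mu^i_\theta$ on $V$. As $\theta$ increases, each weight moves forward along its path.

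The loads $\mu^0_\theta$ lead from $(\partial F_0)_+$ to $(-\partial F_0)_+$, and the loads $\mu^1_\theta$ lead back. Together they form a sweep $\sigma$ whose first snapshot is supported on $A$. After the identification, $e'$ has length $0$ and $e''$ has length $t(e)$. So $\sigma$ costs at most $t(x)\le t(\bar z)$, which gives~(c).

Say that a half $(a,b)$ {\em crosses} $\theta$ if $\pi_i(a)\le\theta<\pi_i(b)$. A path has at most one such half, and a cycle has none. Thus $\mu_\theta^i(u)$ is at least the total $F_i'$-flow on the crossing halves of the arcs leaving $u$.

If $\pi_i(u)\le\theta<\pi_i(v)$, then one half of $e=(u,v)$ crosses $\theta$, and by~\eqref{eq:pot} it carries at least $\eps z_e$. This proves~\eqref{eq:tr1}. If $\pi_i(u)=\theta$, then by~\eqref{eq:pot} every half $e'$ with $e\in\delta^+(u)$ and $F_i'(e')>\eps z_e$ crosses $\theta$. This proves~\eqref{eq:tr2}. Hence the restriction of $\pi_i$ to $V$, together with $p_i$, is an $\eps$-trace. \qed
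\end{proof}

\subsection{Serving one level}

Throughout this subsection fix a level $j\ge1$ and put $r=2^{-j}$. We assume that:
\begin{itemize}
\item $z$ is $(\{j\},\,p_1+\dots+p_K)$-feasible;
\item $(\pi_k,p_k)$ is an $\eta$-trace of a sweep $\sigma_k$ on $z$, for $k=1,\dots,K$;
\item $0<\gamma\le\eta\le1$ and $3K\gamma\le\eta$.
\end{itemize}
Write $d(S)=z(\delta^+(S))=z(\delta^-(S))$. This is half the cut function of the underlying undirected graph, so
\[
d(S\cap S')\le d(S)+d(S'),\qquad d(S\setminus S')+d(S'\setminus S)\le d(S)+d(S').
\]

The mass counted by $p_k$ is spread over many moments of the sweep $\sigma_k$. The next lemma shows that each bamboo can nevertheless rely on a single moment of a single sweep.

\begin{lemma}\label{lem:snap}
For every point $v$ of level $j$ there is a load $\mu$, either zero or a snapshot of some $\sigma_k$, such that
\begin{equation}\label{eq:snap}
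d(W)+\mu(W)\ge\gamma r\qquad\text{for all }W\ni v\text{ with }\ell(W)=j.
\end{equation}
\end{lemma}
\begin{proof}
If $K=0$, take $\mu=0$. Otherwise let $\theta_k=\pi_k(v)$, and choose $\theta_k'<\theta_k$ so that $\pi_k$ has no value in $(\theta_k',\theta_k)$. Let $\mu_k$ and $\mu_k'$ be the snapshots that the $k$-th trace provides for $\theta_k$ and $\theta'_k$. Suppose that all of these violate~\eqref{eq:snap}, on sets $W_k$ and $W_k'$ respectively. Put
\[
A_k=W_k\cap\{\pi_k\le\theta_k\},\qquad A_k'=W_k'\cap\{\pi_k>\theta_k'\}.
\]
An arc leaving $A_k$ either leaves $W_k$, or has its tail in $W_k$ and crosses $\theta_k$ upwards. By~\eqref{eq:tr1},
\[
d(A_k)\le d(W_k)+\mu_k(W_k)/\eta<\gamma r/\eta .
\]
An arc entering $A'_k$ either enters $W_k'$, or has its tail in $W_k'$ and crosses $\theta_k'$ upwards. So $d(A_k')<\gamma r/\eta$ as well.

The set $S=\bigcap_k(A_k\cap A_k')$ contains $v$ and has level $j$. On $S$ we have $\pi_k=\theta_k$ for every $k$, so~\eqref{eq:tr2} gives $p_k(S)\le\mu_k(W_k)<\gamma r$. Therefore
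\[
d(S)+\sum_kp_k(S)\;<\;2K\gamma r/\eta+K\gamma r\;\le\;r,
\]
which contradicts the feasibility of $z$. \qed
\end{proof}

We use the following statement, proved in Section~\ref{sec:depots}.

\begin{lemma}\label{lem:depots}
There is an absolute constant $C$ with the following property. Let $R\ne\emptyset$ and $U$ be disjoint sets of points. Let $z$ be a rational circulation with $z(\delta^+(S))\ge1$ for every $S\subseteq V\setminus R$ that meets $U$. Then one can find in polynomial time closed walks of total length at most $C\,t(z)$ that cover $U$ and each contain a point of $R$.
\end{lemma}

\begin{lemma}\label{lem:level}
In polynomial time one can compute:
\begin{itemize}
\item a set $B$ of points of level $j$;
\item for each $b\in B$, a snapshot $\mu^b$ of some $\sigma_k$ and a load $\nu^b\le(2/\gamma)\mu^b$ of mass $r$, such that
\[
\sum_{b\in B}\sum_{u}\nu^b(u)\bigl(t(u,b)+t(b,u)\bigr)\le(2/\gamma)\,t(z);
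\]
\item closed walks of total length at most $4C\,t(z)/(\gamma r)$ that cover the points of level $j$ outside $B$, and each contain a point of $B$ or a point of level less than $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\kappa=\gamma r/4$. Choose an inclusion-minimal set $B$ of points of level $j$ such that $d(S)\ge\kappa$ for all $S$ with $\ell(S)=j$ and $S\cap B=\emptyset$. The set of all points of level $j$ has this property, and the property can be tested by minimum cuts. The closed walks are given by Lemma~\ref{lem:depots}, applied to $z/\kappa$ with $R=B\cup\{v:\ell(v)<j\}$.

For $b\in B$, let $S_b$ be an inclusion-minimal minimizer of $d$ among the sets $S$ with $S\cap R=\{b\}$. The minimality of $B$ gives $d(S_b)<\kappa$. The sets $S_b$ are pairwise disjoint. Indeed, for $b\neq b'$ the inequality
\[
d(S_b\setminus S_{b'})+d(S_{b'}\setminus S_b)\le d(S_b)+d(S_{b'})
\]
shows that both differences are minimizers too.

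Let $\mu^b$ satisfy~\eqref{eq:snap} for $b$; it can be found by minimum cuts. It is nonzero because $d(S_b)<\gamma r$. If $b\in W\subseteq S_b$, then the $z$-value of the arcs from $W$ to $S_b\setminus W$, plus $\mu^b(W)$, is at least $\gamma r-\kappa=3\kappa$. By the max-flow min-cut theorem, some flow $F\le z[S_b]$ transports $3\kappa\one_b$ to a load $\nu\le\mu^b$.

Since $z$ is a circulation, $z-F$ transports $\nu$ back to $b$. In a path decomposition of $z-F$, the paths that leave $S_b$ have total weight less than $\kappa$. Remove their weights from $\nu$. The remaining load $\nu'$ has mass at least $2\kappa$. It is reached from $b$ within $F$, and it returns to $b$ within $z[S_b]-F$. By the triangle inequality,
\[
\sum_u\nu'(u)\bigl(t(u,b)+t(b,u)\bigr)\le t(z[S_b]).
\]
Scale $\nu'$ to mass $r$ to obtain $\nu^b$. The scaling factor is at most $r/(2\kappa)=2/\gamma$. Summing over the disjoint sets $S_b$ completes the proof. \qed
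\end{proof}

\subsection{The algorithm}

\noindent\rule{\textwidth}{0.4pt}

\noindent{\bf The Main Algorithm}

\smallskip\noindent[{\em Pre-processing}]
\begin{enumerate}
\item Set $T=\max\{1,\lceil\log_2L\rceil\}$, $\eps=1/(2T)$ and $\gamma=1/(36T^2)$. Compute a $(\{1,\dots,L\},0)$-feasible circulation $x$ of cost $\LP$.
\item Starting from $(I,p,z)=(\{1,\dots,L\},0,x)$, and as long as $|I|>1$, apply Lemma~\ref{lem:split} with $m$ dividing $I$ as evenly as possible. Store the sweep and its traces. Recurse on $(I^+,p,z^+)$ and on $(I^-,p+p_0+p_1,z^-)$.
\item At each leaf $(\{j\},p,z_j)$, apply Lemma~\ref{lem:level} with the traces whose vectors sum to $p$. Assign each closed walk to one point on it that lies in $B$ or has level less than $j$.
\item Multiply all stored sweeps by $2/\gamma$. For each level $j$ and each $b$ in its set $B$, insert a detour after the scaled snapshot $\mu=(2/\gamma)\mu^b$. The detour passes to $\mu-\nu^b+2^{-j}\one_b$, moves the mass $2^{-j}$ from $b$ around each closed walk assigned to $b$, and returns to $\mu$.
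\item For each closed walk of level $j$ assigned to a point $a$ of smaller level, create a new sweep that moves mass $2^{-j}$ from $a$ around the walk.
\item Convert the sweeps into rounds by Theorem~\ref{th:round}, and shortcut repeated visits within each round.
\end{enumerate}
\noindent[{\em Walking}]
\begin{enumerate}
\item[7.] Perform the $2^L$ rounds in order, and repeat forever.
\end{enumerate}
\noindent\rule{\textwidth}{0.4pt}

\begin{theorem}\label{th:main}
The Main Algorithm runs in deterministic polynomial time. For continuous BGT with asymmetric travel times it computes a cyclic schedule with a period of $O(n^2)$ cuts and height
\[
O\bigl((\log\log(\rho+4))^3\bigr)\cdot\OPT,\qquad\text{where }\rho=\min\{n,h_1/h_n\}.
\]
\end{theorem}
\begin{proof}
The recursion has depth at most $T$, and $(1+2\eps)^T<3$.

Consider the leaf of level $j$. Its vector $p$ is the sum of the vectors of $K\le2T$ traces. They come from the ancestors at which $j$ fell into $I^-$, so their sweeps are based above level $j$. If $z$ is the circulation of such an ancestor, then $z_j\le3z$. Hence these traces are $\eta$-traces on $z_j$ for $\eta=\eps/3=1/(6T)$. Since $3K\gamma\le\eta$, Lemma~\ref{lem:level} applies.

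The detours in step~4 consist of nonnegative loads because $\nu^b\le\mu$. Each returns to the snapshot where it began, so the detours do not interfere with one another, and the first snapshots are unchanged. After step~5, every point of level $j$ holds mass at least $2^{-j}$ in some snapshot of a sweep based above level $j$. So we have a plan.

By Lemma~\ref{lem:split}(a) and (c), the sweeps created at any one depth cost at most $3\,\LP$ in total, and $\sum_jt(z_j)\le3\,\LP$. The scaled sweeps therefore cost at most $(2/\gamma)\cdot3T\cdot\LP$. By Lemma~\ref{lem:level}, the detours and the new sweeps cost at most $\sum_j(2+4C)\,t(z_j)/\gamma$. The plan has cost
\begin{equation}\label{eq:plan}
\Gamma\;\le\;\bigl(216\,T^3+108(2+4C)\,T^2\bigr)\,\LP .
\end{equation}
Theorem~\ref{th:round} and Lemma~\ref{lem:lb} now bound the height by $O(T^3)\cdot\OPT$, and $T=O(\log\log(\rho+4))$. There are at most $2n$ rounds, each with at most $n$ cuts.

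Every step is polynomial in the size of its input, so it remains to check that the numbers do not grow too fast in the recursion. Take basic optimal solutions for $z^+$, $F_0$, $F_0'$ and $F_1'$. Their constraint matrices have entries in $\{0,\pm1\}$, and $z$ and $p$ enter only through the right-hand sides. One application of Lemma~\ref{lem:split} therefore multiplies the common denominator of $z$ and $p$ by at most $2^{\mathrm{poly}(n)}$. So all encoding lengths stay polynomial. \qed
\end{proof}

In min-max replenishment with fixed turnover times~\cite{Bos}, a vehicle makes one closed tour from a depot $v_1$ each day. Every other point $v$ has a positive integer $\tau_v$ and must be visited during any $\tau_v$ consecutive days. The length of the longest tour is to be minimized.

\begin{corollary}\label{cor:rftt}
Min-max replenishment with fixed turnover times has a polynomial-time $O((\log\log(n+4))^3)$-approximation in asymmetric metrics.
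\end{corollary}
\begin{proof}
Put $h_{v_1}=1$ and $h_v=1/\tau_v$. If a solution has longest tour $\Lambda$, then $D\le2\Lambda$. Averaging its tours over many days and adding round trips, as in Lemma~\ref{lem:lb}, gives $\LP\le2\Lambda$. By~\eqref{eq:plan}, the rounds of the Main Algorithm have length $O(T^3)\Lambda$. Perform four rounds per day. Since $2^{\ell(v)}\le2\tau_v$, any $\tau_v$ consecutive days contain a whole $\ell(v)$-block. \qed
\end{proof}

\section{Tours from several depots}\label{sec:depots}

This section proves Lemma~\ref{lem:depots}. A constant-factor approximation for asymmetric multi-depot TSP is due to Christalla and Traub~\cite{CT}. We need the bound relative to a given circulation, and we include a short proof with a crude constant. It uses the laminar reduction of~\cite{STV,TV} and Svensson's algorithm~\cite{Sve}, and we claim no novelty for it. We rely on two published results.

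\begin{fact}[Traub and Vygen~\cite{TV}]\label{fact:atsp}
Consider a strongly connected digraph with nonnegative arc costs, and a circulation that sends at least one unit out of every nonempty proper set of nodes. A closed walk through all nodes, of cost at most $23$ times the cost of the circulation, can be found in polynomial time.
\end{fact}

\begin{fact}[Frank~\cite{Fra}, Jackson~\cite{Jac}]\label{fact:splitoff}
In an Eulerian digraph, the arcs entering and leaving any given node $s$ can be paired, and each pair $(u,s),(s,v)$ replaced by $(u,v)$, without decreasing the arc-connectivity between any two other nodes.
\end{fact}

\subsection{Reduction to node weights}

Apply Fact~\ref{fact:splitoff} to an integer multiple of $z$, with $R$ regarded as one node, at each point outside $U\cup R$. By the triangle inequality, there is a circulation on $U\cup R$ of cost at most $t(z)$ that sends at least one unit out of every nonempty $S\subseteq U$.

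Compute a cheapest such circulation $x$, and let $G$ be its support graph. Apply Fact~\ref{fact:dual} with $R$ at level $0$ and $U$ at level $1$, and rescale. By complementary slackness we obtain a laminar family $\cL$ of subsets of $U$ and positive weights $Y_S$ such that:
\begin{itemize}
\item $x(\delta^-(S))=1$ for all $S\in\cL$, and $\sum_SY_S=t(x)$;
\item every closed walk in $G$ has the same length under $t$ as under $c(e)=\sum_{S:\,e\in\delta^-(S)}Y_S$.
\end{itemize}

We may assume that every $G[S]$ is strongly connected. Otherwise take a minimal $S\in\cL$ for which this fails, and a strong component $S'$ of $G[S]$ that no arc of $G[S]$ enters. In $G$ we have $\delta^-(S')\subseteq\delta^-(S)$, and $x(\delta^-(S'))\ge1$, so these two arc sets coincide. Transferring the weight of $S$ to $S'$ thus preserves $c$. It also preserves laminarity, since the smaller members of $\cL$ inside $S$ are strongly connected.

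For a maximal $S\in\cL$, let $w(S)=\sum_{S'\in\cL,\,S'\subseteq S}Y_{S'}$. Any two points of $S$ are joined by a path in $G[S]$ of $c$-length at most $w(S)$. To find it, take any path in $G[S]$ and process the sets $S'\subseteq S$ of $\cL$ from larger to smaller. Replace the part between the first and the last visit to $S'$ by a path in $G[S']$. The resulting path enters each set at most once.

Fix $s\in S$. Add to $x[S]$ such paths from $s$ to the heads of the arcs entering $S$, and from the tails of the arcs leaving $S$ to $s$, each weighted by the $x$-value of its arc. This gives a circulation as in Fact~\ref{fact:atsp}, of $c$-cost at most $3w(S)$. So we obtain closed walks spanning the maximal sets, of total length at most $69\,t(x)$.

Contract each maximal set $S$ to a node of weight $w(S)$, give all other nodes weight $0$, and call the resulting digraph $\widehat G$. The nodes of $R$ are its {\em roots}. Every node of positive weight has throughput $1$ under $x$.

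For a multigraph $J$ made of arcs of $\widehat G$, let $w(J)$ be the total weight of its nodes, and let $\cost(J)=\sum_vw(v)\deg_J^-(v)$. An arc entering a maximal set $S$ has $c$-length at most $w(S)$, and all other arcs of $\widehat G$ have $c$-length $0$. Hence an Eulerian $J$ lifts to closed walks in $G$ of total length at most $2\cost(J)$.

Round the weights up to integer multiples of $t(x)/n$. Zero weights stay zero, and $w(\widehat G)\le2t(x)$. Lemma~\ref{lem:depots}, with $C=69+72$, now follows from the next lemma.

\begin{lemma}\label{lem:sve}
One can find in polynomial time an Eulerian multigraph of cost at most $18\,w(\widehat G)$ in which every node of $\widehat G$ is connected to a root.
\end{lemma}

\subsection{Connecting the nodes to the roots}

We first describe a subroutine. Let $C_1,\dots,C_k$ be disjoint node sets without roots, each inducing a strongly connected subgraph of $\widehat G$. We find an Eulerian multigraph $F$ that has an arc leaving each $C_i$, and in which every node of positive weight has in-degree at most $2$. In particular, $\cost(F')\le2w(F')$ for every union $F'$ of components of $F$.

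Add a node $a_i$ for each $i$, and allow any arc of $\delta(C_i)$ to use $a_i$ in place of its end in $C_i$. Decompose $x$ into cycles. Their passages through $C_i$ have total weight $x(\delta^-(C_i))\ge1$. Replace each passage by $a_i$ with probability $1/x(\delta^-(C_i))$. The expected circulation has throughput $1$ at each $a_i$, and at most $1$ at each node of positive weight. So an integral circulation with these properties exists, and we can compute one consisting of at most $k$ cycles. Restore the original ends of its arcs, and join the two ends that used $a_i$ by a simple path inside $C_i$. This gives $F$.

\begin{proof}[of Lemma~\ref{lem:sve}]
We maintain {\em clusters} $H_1,H_2,\dots$, numbered by nonincreasing weight. They are connected Eulerian multigraphs whose node sets partition the non-root nodes, and they satisfy $\cost(H_i)\le8w(H_i)$. Initially they are single nodes. Let $H_0$ be the set of roots. The {\em index} of a connected subgraph is the least $i$ such that it meets $H_i$.

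Start with $Q=\bigcup_iH_i$. While $Q$ has a component without a root, perform the following iteration.
\begin{enumerate}
\item Apply the subroutine to the rootless components of $Q$. Delete every component of $F$ that lies within one component of $Q$. Let $F_i$ be the union of the remaining components of index $i$.
\item If $w(F_i)>2w(H_i)$ for some $i\ge1$, change the clusters as described below and restart. Otherwise set $X=\emptyset$.
\item Let $Z$ be a component of $Q+F+X$ of largest index $i$. If $i=0$, output $Q+F+X$. Otherwise, if some closed walk of cost at most $4w(H_i)$ meets both $Z$ and its complement, add it to $X$, charge it to $H_i$, and repeat this step. If there is no such walk, add to $Q$ the arcs of $F+X$ that lie in $Z$.
\end{enumerate}
The walks in step~3 are found by shortest path computations. An iteration that does not restart merges some components of $Q$, because $F$ has an arc leaving each rootless component.

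\smallskip\noindent{\em Restarts.}
Suppose that $w(F_i)>2w(H_i)$. Let $\Sigma$ be the total weight of the clusters that meet $F_i$. They include $H_i$, and each weighs at most $w(H_i)$. Divide those other than $H_i$ greedily into two groups whose weights differ by at most $w(H_i)$. One of the groups contains nodes of $F_i$ of total weight at least
\[
\bigl(w(F_i)-w(H_i)\bigr)/2\;\ge\;w(F_i)/4 .
\]
Dissolve the clusters of this group into single nodes. Form a new cluster $H$ from $H_i$, $F_i$ and the clusters of the other group.

The cluster $H$ is connected and Eulerian. The dissolved nodes that it contains pay for $\cost(F_i)\le2w(F_i)$, so $\cost(H)\le8w(H)$. Moreover, $w(H)\ge\Sigma/2$ and $w(H)\ge w(F_i)>2w(H_i)$. Hence $w(H)^2>w(H_i)\,\Sigma$, and the right-hand side bounds the sum of the squared weights of the replaced clusters. So the sum of the squared cluster weights increases. The weights are multiples of $t(x)/n$ with total at most $2t(x)$, so there are at most $4n^2$ restarts.

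\smallskip\noindent{\em Cost.}
Consider the run after the last restart. The clusters cost at most $8w(\widehat G)$.

A walk charged to $H_i$ joins $Z$ to a component of smaller index. From then on in that iteration, $H_i$ lies in a component of index less than $i$. If the walk is kept, the same is true in all later iterations. So at most one kept walk is charged to each cluster, and these walks cost at most $4w(\widehat G)$.

For $k\ge1$ we have $\cost(F_k)\le4w(H_k)$. Suppose that a nonempty $F_k$ is kept in an iteration that ends with a component $Z$ of index $i\ge1$. Then $H_k$ lies in $Z$, so $k\ge i$. In a later iteration, a component of $F_k$ would meet $H_k$ without being contained in $Z$. It would be a closed walk of cost at most $4w(H_k)\le4w(H_i)$ meeting both $Z$ and its complement, and step~3 found that no such walk exists. So for each $k\ge1$ a nonempty $F_k$ is kept at most once, at total cost at most $4w(\widehat G)$.

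Finally, $F_0$ is kept only in the last iteration, and it costs at most $2w(\widehat G)$. The four bounds sum to $18\,w(\widehat G)$. \qed
\end{proof}

\section{Conclusions and open questions}

We have shown that different growth rates cost at most a factor $O((\log\log n)^3)$ over the cut relaxation and the diameter bound, even when travel times are asymmetric. We have not obtained a constant ratio for asymmetric BGT, and we know no super-constant lower bound. Deciding between these is the main question left open.

The three factors of $T=O(\log\log n)$ in our bound have separate causes. We pay for sweeps at $T$ depths of the recursion. Each bamboo uses only one of the $O(T)$ sweeps available to it. And a sweep is guaranteed to carry only a $\Theta(1/T)$ fraction of the flow on the arcs that it crosses. To reach a constant along these lines, one would need to merge sweeps based at different levels while keeping the cycle condition used in Theorem~\ref{th:round}.

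Our lower bound and our schedules both use the fact that a single robot keeps returning to the fastest bamboo. It would be interesting to obtain comparable ratios for several robots with asymmetric travel times, where no such common point exists.

\end{document}
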